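\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\IndCoh}{\on{IndCoh}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Aff}{\on{DGSch}^{\on{aff}}}
\newcommand{\PreStk}{\on{PreStk}}
\newcommand{\LLKE}{{}^{L}\!\on{LKE}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Sheaves on formally smooth indschemes]
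{QCoh and IndCoh on formally smooth indschemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lurie and Gaitsgory--Rozenblyum that quasi-coherent
and ind-coherent sheaves agree on a formally smooth DG indscheme locally almost of finite type.
The proof uses no deformation theory and no structure theorem for the indscheme, and it removes
the countability hypothesis. The same method gives the comparison between classical and derived
formally smooth indschemes, also without countability.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What is this note about?}

\sssec{}

On a smooth scheme, tensoring with the dualizing sheaf identifies quasi-coherent sheaves with
ind-coherent ones. The main theorem of \cite{GR}, Theorem 10.1.1, says that the corresponding functor
$$\Upsilon_\CX:\QCoh(\CX)\to \IndCoh(\CX)$$
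is still an equivalence when $\CX$ is a formally smooth DG indscheme that is locally almost of finite
type and weakly $\aleph_0$ (each of its truncations has a countable presentation). The motivating
example is the affine Grassmannian. The difficulty is that the schemes exhausting $\CX$ are usually
singular, and for them the statement is false.

\sssec{}

We prove this theorem without the $\aleph_0$ hypothesis; see Theorem \ref{t:main}. The proof occupies
Sects.~\ref{s:indcoh} and \ref{s:qcoh}. It needs only one consequence of formal smoothness: for an
affine DG scheme $S$, homotopy classes of maps $S\to\CX$ correspond bijectively to maps from the
underlying classical scheme.

\medskip

The other main result of \cite{GR}, Theorems 9.1.2 and 9.1.6, compares classical and derived formal
smoothness. We reprove it in Sect.~\ref{s:classical}, again without $\aleph_0$. That section plays no
role in the proof of Theorem \ref{t:main}.

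\ssec{How the proof goes}

\sssec{}

Let $x:T\to\CX$ be a map from an eventually coconnective affine DG scheme of finite type, and let
$i:T\to V$ be a closed embedding into an affine space. The two projections $T\times_VT\to T$ agree
classically, so they become homotopic in $\CX$. By base change, this makes $x^!\CF$ a direct summand
of $i^!i_*x^!\CF$ for every $\CF\in\IndCoh(\CX)$. But $V$ is smooth, so anything pulled back from $V$
comes from a quasi-coherent sheaf.

\sssec{}

It remains to see that test schemes $T$ of this kind suffice to compute $\QCoh(\CX)$. Formal
smoothness shows that every point of $\CX$ factors through the spectrum of a Koszul complex.
Locally on $\CX$ the category of all points is filtered, and there the existence of such
factorizations already implies cofinality.

\ssec{Relation to earlier work}

\sssec{}

According to \cite{GR}, the theorem was first proved by J.~Lurie in 2008. We know of no written
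account of his argument, so we cannot compare it with ours.

\medskip

The proof in \cite{GR} studies the pro-cotangent complex of $\CX$ and applies the structure theory of
\cite[Sect.~7.12]{BD}, which requires countability. This reduces the theorem to completions of
complete intersections in the spectrum of a power series ring. These are then handled by computing
$\QCoh$, $\IndCoh$ and their self-dualities on formal completions. None of those steps appears below,
and we quote no result of \cite{GR} in our proofs.

\sssec{}

The following ideas are borrowed. Localizing by completing along affine subschemes is taken from
\cite[Sects.~9.5 and 10.2]{GR}. The standard Lemma \ref{l:cofinal} is also used in \cite{GR}, and
Lemma \ref{l:completion} is a version of its Proposition 6.8.2. Full faithfulness of $\Upsilon$ for
eventually coconnective prestacks is in \cite[Sect.~10.3]{Ga}.

\medskip

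That an object which extends to a thickening splits off the pullback of its pushforward is a familiar
theme; see \cite{ADS} and \cite{AC}. That lifting properties force a functor to be a left Kan extension
is the theme of Mathew's criterion \cite[Proposition A.0.1]{EHKSY}. The Rees algebra argument in
Lemma \ref{l:Rees} goes back to Serre \cite[Chapter IV.A]{Se}.

\ssec{Conventions and notation}

\sssec{Prestacks}

Our definitions are those of \cite{GR}. The ground field $k$ has characteristic $0$. Categories are
$\infty$-categories, and we enlarge the universe when a category is not small. The category $\Aff$ is
opposite to that of connective commutative DG algebras, and limits of algebras are taken among
connective ones. For $S=\Spec(A)$ we put ${}^{\leq n}S=\Spec(\tau^{\geq -n}A)$ and
${}^{cl}S={}^{\leq 0}S$. We call $S$ \emph{$n$-coconnective} if $S={}^{\leq n}S$.

\medskip

We write $\bD\subset\Aff$ for the full subcategory of those $S$ that are eventually coconnective and of
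finite type. This means that $H^0(A)$ is a finitely generated algebra and $\bigoplus_iH^i(A)$ is a
finite module over it.

\medskip

A prestack $\CY\in\PreStk$ is a presheaf of spaces on $\Aff$. Its restriction to $n$-coconnective
objects is ${}^{\leq n}\CY$, and ${}^{cl}\CY={}^{\leq 0}\CY$. It is \emph{convergent} if
$\CY(S)\simeq\lim_n\CY({}^{\leq n}S)$ for all $S$. We regard classical schemes as DG schemes, and DG
schemes as prestacks. We use the standard fact that
\begin{equation}\label{e:affine}
\text{a DG scheme is affine if its underlying reduced scheme is;}
\end{equation}
see \cite[Tag 06AD]{St} and \cite[Chapter 2, Sect.~3.2]{GR2}.

\sssec{Indschemes}

A \emph{DG indscheme} is a convergent prestack $\CX$ such that each ${}^{\leq n}\CX$ is a filtered
colimit, along closed embeddings, of quasi-compact quasi-separated $n$-coconnective DG schemes.
We call ${}^{\leq n}\CX$ \emph{locally of finite type} if it is a left Kan extension from objects of
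finite type. If this holds for all $n$, then $\CX$ is \emph{locally almost of finite type}.

\sssec{Formal smoothness}

Following \cite[Definition 8.1.3]{GR}, a prestack $\CX$ is \emph{formally smooth} if:
\begin{enumerate}
\item[(i)] ${}^{cl}\CX$ is formally smooth, i.e., maps to it extend along nilpotent embeddings of
classical affine schemes;
\item[(ii)] for all $S\in\Aff$ and $n\geq0$, the map $\CX(S)\to\CX({}^{\leq n}S)$ is an isomorphism on $\pi_n$.
\end{enumerate}
Until Sect.~\ref{s:classical} we use only the case $n=0$ of (ii):
\begin{equation}\label{e:star}
\pi_0(\CX(S))\to\pi_0(\CX({}^{cl}S))\ \text{ is bijective for every }S\in\Aff.\tag{$*$}
\end{equation}

\sssec{Ind-coherent sheaves}\label{sss:facts}

For $T\in\bD$, let $\IndCoh(T)$ be the ind-completion of $\on{Coh}(T)$, let $\omega_T$ be the dualizing
sheaf, and let $\Upsilon_T=-\otimes\omega_T:\QCoh(T)\to\IndCoh(T)$. We need three basic facts from
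\cite{Ga}, all about affine DG schemes.

\medskip

\noindent(I) The functors $\Upsilon_T$ form a natural transformation that intertwines $*$-pullback with
$!$-pullback \cite[Sect.~10.3]{Ga}.

\medskip

\noindent(II) For a closed embedding $f$, the functor $f^!$ has a left adjoint $f_*$. If $f$ and $g$ are
closed embeddings with a common target, and $f'$ and $g'$ are their base changes along each other, then
$g^!f_*\simeq f'_*g'^!$ \cite[Sect.~3.3 and Proposition 3.4.2]{Ga}.

\medskip

\noindent(III) The functor $\Upsilon_T$ is fully faithful, and it is an equivalence when $T$ is an affine
space \cite[Sect.~9.6 and Lemma 1.1.6]{Ga}. Indeed, $\Upsilon_T$ preserves colimits and sends the compact
generator $\CO_T$ to the coherent, hence compact, object $\omega_T$. By Serre duality it preserves the
endomorphisms of this generator. On an affine space $\omega_T$ is a shift of $\CO_T$, and coherent
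complexes are perfect.

\section{Ind-coherent sheaves via self-intersections}\label{s:indcoh}

In this section we state the main theorem, divide it into two propositions, and prove the first of them.

\ssec{The main result}

\begin{thm}\label{t:main}
Let $\CX$ be a formally smooth DG indscheme locally almost of finite type. Then
$\Upsilon_\CX:\QCoh(\CX)\to\IndCoh(\CX)$ is an equivalence.
\end{thm}

\sssec{}

By definition, $\QCoh(\CX)$ is the limit of the categories $\QCoh(S)$ over all $S\in(\Aff)_{/\CX}$.
The category $\IndCoh(\CX)$ is the limit of the categories $\IndCoh(T)$, under $!$-pullback, over
$T\in\bD_{/\CX}$. The functor $\Upsilon_\CX$ is the composite
\begin{equation}\label{e:two}
\QCoh(\CX)\longrightarrow\lim_{T\in(\bD_{/\CX})^{\on{op}}}\QCoh(T)
\xrightarrow{\ \lim\Upsilon_T\ }\lim_{T\in(\bD_{/\CX})^{\on{op}}}\IndCoh(T),
\end{equation}
whose first arrow is restriction; see \cite[Sects.~10.1 and 10.3]{Ga}. So the theorem follows from the
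next two propositions, in which $\CX$ satisfies its hypotheses.

\begin{prop}\label{p:second}
The second arrow in \eqref{e:two} is an equivalence.
\end{prop}

\begin{prop}\label{p:first}
The first arrow in \eqref{e:two} is an equivalence.
\end{prop}

\ssec{Proof of Proposition \ref{p:second}}

\sssec{Step 1: reduction to a single test scheme}

By (III), the arrow is a limit of fully faithful functors. Hence it is fully faithful, and an object lies
in its essential image if each of its components does. So fix $\CF\in\IndCoh(\CX)$ and $x:T\to\CX$ with
$T\in\bD$. We must show that $\CG:=x^!\CF$ lies in the essential image of $\Upsilon_T$.

\medskip

Choose a closed embedding $i:T\to V$ into an affine space. By (I) and (III), every object of the form
$i^!(-)$ lies in the essential image of $\Upsilon_T$. This image is closed under direct summands, because
$\Upsilon_T$ is fully faithful and $\QCoh(T)$ is idempotent complete. It therefore suffices to show that
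$\CG$ is a direct summand of $i^!i_*\CG$.

\sssec{Step 2: the splitting}

Form the Cartesian square of DG schemes
$$
\begin{CD}
W @>{p_2}>> T\\
@V{p_1}VV @VV{i}V\\
T @>{i}>> V.
\end{CD}
$$
Since $V$ is smooth, $\CO_T$ is a perfect complex on $V$, and so $W\in\bD$. Since $i$ is a closed
embedding, the diagonal $\delta:T\to W$ is an isomorphism on the underlying classical schemes.
Thus $x\circ p_1$ and $x\circ p_2$ agree on ${}^{cl}W$. By \eqref{e:star}, they are homotopic.
Consequently $p_1^!\CG\simeq p_2^!\CG$, and (II) gives
$$i^!i_*\CG\simeq(p_1)_*p_2^!\CG\simeq(p_1)_*p_1^!\CG.$$
Finally, $p_1\circ\delta=\on{id}$, so the composite of counits
$$\CG\simeq(p_1)_*\delta_*\delta^!p_1^!\CG\to(p_1)_*p_1^!\CG\to\CG$$
is the identity. Hence $\CG$ is a direct summand of $i^!i_*\CG$. \qed

\section{Quasi-coherent sheaves and test schemes of finite type}\label{s:qcoh}

The purpose of this section is to prove Proposition \ref{p:first}. Throughout, $\CX$ is a DG indscheme
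such that ${}^{cl}\CX=\colim_\alpha X_\alpha$ is locally of finite type.

\ssec{Completion along a subscheme}

\sssec{}\label{sss:ft}

Each $X_\alpha$ is of finite type. Indeed, for an affine open $W\subset X_\alpha$, the map $W\to\CX$
factors through a classical affine scheme $Z$ of finite type. For large $\beta$ this gives a factorization
$W\to Z\to X_\beta$ of the locally closed embedding $W\to X_\beta$. Hence $W\to Z$ is a locally closed
embedding too.

\sssec{}

Let $|\CX|$ be the union of the topological spaces $|X_\alpha|$, and let $U$ be a locally closed subscheme
of some $X_\alpha$. The \emph{completion} $\CX^\wedge_U$ is the prestack whose value on $S$ is the union
of those components of $\CX(S)$ for which the map $|S|\to|\CX|$ lands in $|U|$. This condition is
unaffected by truncating $S$ or by thickening it nilpotently. Hence $\CX^\wedge_U$ is convergent, and it
is formally smooth if $\CX$ is.

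\medskip

If $U$ is locally closed in a classical scheme $X$, its \emph{infinitesimal neighborhoods} $U^{(N)}$ in $X$
are cut out by the powers of its ideal, in any open subscheme in which $U$ is closed. By \eqref{e:affine},
they are affine if $U$ is.

\ssec{Factoring points through Koszul complexes}

\begin{lem}\label{l:Koszul}
Suppose that $\CX$ is formally smooth and $U$ is affine. Then every map $y:S\to\CX^\wedge_U$ with
$S\in\Aff$ factors through an object of $\bD$.
\end{lem}

\begin{proof}
Let $S=\Spec(A)$. The restriction of $y$ to ${}^{cl}S$ lands in some $X_\beta$ containing $U$. The ideal
of $U$ is coherent and pulls back to nilpotent functions. So this restriction factors through an
infinitesimal neighborhood $Z$ of $U$ in $X_\beta$.

Write $Z=\Spec(P/I)$, where $P$ is a polynomial ring in finitely many variables and $I=(f_1,\dots,f_m)$.
Form the Koszul DG algebra
$$K=P[e_1,\dots,e_m],\qquad \deg(e_j)=-1,\quad d(e_j)=f_j.$$
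Then $T=\Spec(K)$ belongs to $\bD$, and ${}^{cl}T=Z$. By the surjectivity in \eqref{e:star}, the map
$Z\to\CX^\wedge_U$ extends to $T$.

The map $P/I\to H^0(A)$ lifts to a map $K\to A$: lift the images of the variables, and send $e_j$ to any
element whose differential is the image of $f_j$. The composite $S\to T\to\CX^\wedge_U$ agrees with $y$
on ${}^{cl}S$. By the injectivity in \eqref{e:star}, it is homotopic to $y$.
\end{proof}

\ssec{The category of points is locally filtered}

\begin{lem}\label{l:filtered}
If $U$ is affine, then the category $(\Aff)_{/\CX^\wedge_U}$ is filtered.
\end{lem}

Put $\CY=\CX^\wedge_U$, and view it as a functor on algebras. It suffices to show that $\CY$ preserves
finite limits, since the category in question then has finite colimits.

\sssec{Step 1: the truncated case}

We claim that every finite diagram $S_i$ of $n$-coconnective affine DG schemes over $\CY$ has a cocone of
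the same kind.

\medskip

Present ${}^{\leq n}\CX$ as a filtered colimit of DG schemes. Filtered colimits commute with finite limits,
so the diagram lifts to one of these DG schemes, which we may take to contain $U$ as a locally closed
subscheme. Passing to an open DG subscheme $X$ in which $U$ is closed, we obtain compatible maps
$g_i:S_i\to X$ with set-theoretic image in $U$. They are quasi-compact and quasi-separated. Set
$$\CA=\tau^{\leq0}\big(\lim_i\,(g_i)_*\CO_{S_i}\big),\qquad Y=\Spec_X(\CA).$$
Here $\CA$ is a quasi-coherent algebra on $X$ with cohomology in degrees $[-n,0]$. The projections from the
limit make $Y$ a cocone of the $S_i$ over $X$. Since $\CA$ vanishes away from $U$, the affine map $Y\to X$
has set-theoretic image in $U$. So the reduced scheme underlying $Y$ is affine over $U$, and $Y$ is affine
by \eqref{e:affine}. This proves the claim.

\medskip

It follows that ${}^{\leq n}\CY$ is a filtered colimit of representable functors. Therefore $\CY$ preserves
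finite limits of $n$-coconnective algebras, and in particular the final object.

\sssec{Step 2: the general case}

Let $A=A_1\times_{A_0}A_2$, and let $B_n$ be the fiber product of the truncations $\tau^{\geq-n}A_i$.
The map $A\to B_n$ is an isomorphism on $H^i$ for $i>-n$. So for each $m$ the tower
$n\mapsto\tau^{\geq-m}B_n$ is eventually constant, with value $\tau^{\geq-m}A$. Convergence and Step 1 give
\begin{multline*}
\CY(A)\simeq\lim_m\lim_n\CY(\tau^{\geq-m}B_n)\simeq\lim_n\CY(B_n)\simeq\\
\simeq\lim_n\Big(\CY(\tau^{\geq-n}A_1)\underset{\CY(\tau^{\geq-n}A_0)}\times\CY(\tau^{\geq-n}A_2)\Big)
\simeq\CY(A_1)\underset{\CY(A_0)}\times\CY(A_2).
\end{multline*}
\qed(Lemma \ref{l:filtered})

\ssec{Proof of Proposition \ref{p:first}}

\begin{lem}\label{l:cofinal}
Let $\bJ$ be a full subcategory of a filtered category $\bI$. If every object of $\bI$ maps to an object of
$\bJ$, then $\bJ\to\bI$ is cofinal.
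\end{lem}

\begin{proof}
For $c\in\bI$, a finite diagram in $\bJ_{c/}$ has a cocone in $\bI_{c/}$, and we can map its vertex to an
object of $\bJ$. So $\bJ_{c/}$ is filtered, hence weakly contractible. This is the criterion for cofinality
of \cite[Theorem 4.1.3.1]{Lu}.
\end{proof}

\sssec{}

We state the last step in a form that we can reuse in Sect.~\ref{s:classical}. Let $\bC\subset\Aff$ be a
full subcategory closed under passage to affine opens, and let $\Phi$ be a Zariski sheaf of categories on
$\Aff$. For a prestack $\CY$, let $\Phi(\CY)$ be the limit of $\Phi$ over $((\Aff)_{/\CY})^{\on{op}}$, and
let $\Phi_\bC(\CY)$ be its limit over $(\bC_{/\CY})^{\on{op}}$.

\begin{lem}\label{l:glue}
Suppose that, whenever $U$ is affine, every map from an affine DG scheme to $\CX^\wedge_U$ factors through
an object of $\bC$. Then $\Phi(\CX)\to\Phi_\bC(\CX)$ is an equivalence.
\end{lem}

\begin{proof}
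Call $\CY$ \emph{good} if $\Phi(\CY)\to\Phi_\bC(\CY)$ is an equivalence. Both sides turn colimits of
prestacks into limits. Both satisfy descent for open covers of prestacks, because $\Phi$ is a Zariski sheaf
and so is its restriction to $\bC$.

If $U$ is affine, then $\CX^\wedge_U$ is good by Lemmas \ref{l:filtered} and \ref{l:cofinal}. In general, a
finite open cover $U=\bigcup_iU_i$ gives an open cover of $\CX^\wedge_U$ by the $\CX^\wedge_{U_i}$, and the
intersections of these are the completions along the intersections of the $U_i$. Take the $U_i$ affine.
Their intersections are separated, and are affine if $U$ is separated. So descent shows that $\CX^\wedge_U$
is good, first for separated $U$ and then for all $U$. Finally,
$\CX=\colim_\alpha\CX^\wedge_{X_\alpha}$ in $\PreStk$, so $\CX$ is good.
\end{proof}

\sssec{}

Take $\bC=\bD$ and $\Phi=\QCoh$. The hypothesis of Lemma \ref{l:glue} is supplied by Lemma \ref{l:Koszul},
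and its conclusion is Proposition \ref{p:first}. This completes the proof of Theorem \ref{t:main}. \qed

\section{Classical and derived formal smoothness}\label{s:classical}

Here we recover the other main result of \cite{GR}. The one extra ingredient is an Artin--Rees type lemma,
which lets us replace Koszul complexes by classical rings.

\ssec{The statement}

\sssec{}

For a classical prestack $\CX_{cl}$, let $\LLKE(\CX_{cl})$ be the fppf sheafification of its left Kan
extension to $\Aff$. This operation commutes with colimits when they are computed in stacks, and it sends a
classical scheme to the corresponding DG scheme.

\begin{thm}\label{t:classical}\hfill

\smallskip

\noindent{\em(a)} Let $\CX_{cl}=\colim_\alpha X_\alpha$ be a formally smooth classical indscheme locally of
finite type. Then $\LLKE(\CX_{cl})$ is a formally smooth DG indscheme, and it is the colimit of the
$X_\alpha$ in $\PreStk$.

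\smallskip

\noindent{\em(b)} Let $\CX$ be a formally smooth DG indscheme such that ${}^{cl}\CX$ is locally of finite
type. Then $\LLKE({}^{cl}\CX)\to\CX$ is an isomorphism.
\end{thm}

In particular, $\CX$ in (b) is locally almost of finite type, and it has a countable presentation if
${}^{cl}\CX$ does.

\sssec{}\label{sss:stack}

We shall use the fact that a DG indscheme $\CX$ satisfies fppf descent. Truncation commutes with the
\v{C}ech nerve of a flat map, so by convergence it is enough to check this for ${}^{\leq n}\CX$. The latter
is a filtered colimit of sheaves with $n$-truncated values. Filtered colimits commute with finite products
and with totalizations of $n$-truncated spaces, so it is a sheaf.

\ssec{Completions are classical}

\begin{lem}\label{l:Rees}
Let $P$ be a classical Noetherian $k$-algebra, let $I=(f_1,\dots,f_m)$ be an ideal, and let $K$ be the
Koszul DG algebra of the $f_j$. For $N\gg0$, the map $P\to K$ factors up to homotopy through $P/I^N$.
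\end{lem}

\begin{proof}
For $N\geq m$, put $J_N=\bigoplus_pI^{N-p}K^{-p}$. This is a DG ideal of $K$ that contains $I^N$. It is also
the weight $N$ part of the Koszul complex of the Rees algebra $R=\bigoplus_{N\geq0}I^Nu^N$ on the elements
$f_1u,\dots,f_mu$. The cohomology of that complex is a finitely generated graded $R$-module. It is killed by
the $f_ju$, which generate the positive part of $R$, so it vanishes in large weights. Thus for $N\gg0$ the
map $K\to K/J_N$ is a quasi-isomorphism, and $P\to K/J_N$ factors through $P/I^N$.
\end{proof}

\begin{lem}\label{l:completion}
Let $Z$ be a locally closed subscheme of a classical scheme $Y$ of finite type. Then
$\colim_NZ^{(N)}\to Y^\wedge_Z$ is an isomorphism, the colimit being taken in $\PreStk$.
\end{lem}

\begin{proof}
Both sides are Zariski sheaves, since filtered colimits commute with finite limits. Both are compatible with
restriction to opens of $Y$. So we may assume that $Y=\Spec(P)$ and that $Z$ is closed, with ideal
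$I=(f_1,\dots,f_m)$.

Given $\Spec(A)\to Y^\wedge_Z$, some powers $f_j^r$ vanish in $H^0(A)$. Hence $P\to A$ extends to the Koszul
DG algebra of $f_1^r,\dots,f_m^r$. By Lemma \ref{l:Rees}, it factors through the quotient of $P$ by a power
of $(f_1^r,\dots,f_m^r)$, and therefore through some $P/I^N$. By Lemmas \ref{l:filtered} and \ref{l:cofinal},
the full subcategory of $(\Aff)_{/Y^\wedge_Z}$ spanned by the $Z^{(N)}$ is cofinal. This subcategory is the
poset of the $Z^{(N)}$ under inclusion, and the lemma follows.
\end{proof}

\ssec{Proof of Theorem \ref{t:classical}(b)}

Return to the notation of the proof of Lemma \ref{l:Koszul}. By Lemma \ref{l:Rees}, the map $T\to\Spec(P)$
factors through some $Z'=\Spec(P/I^N)$. By classical formal smoothness, $Z\to\CX^\wedge_U$ extends to $Z'$.
The composite $S\to T\to Z'\to\CX^\wedge_U$ agrees with $y$ on ${}^{cl}S$, so it is homotopic to $y$ by
\eqref{e:star}.

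\medskip

Thus Lemma \ref{l:glue} applies with $\bC$ the category of classical affine schemes of finite type. Take for
$\Phi$ any fppf stack. Since ${}^{cl}\CX$ is locally of finite type, its left Kan extension is
$\colim_{T\in\bC_{/\CX}}T$. So the lemma says that
$$\on{Maps}(\CX,\Phi)\to\on{Maps}(\LLKE({}^{cl}\CX),\Phi)$$
is an isomorphism. As $\CX$ is a stack by Sect.~\ref{sss:stack}, we conclude by the Yoneda lemma. \qed

\ssec{Proof of Theorem \ref{t:classical}(a)}

\sssec{Step 0: reformulation}

The $X_\alpha$ are of finite type by the argument of Sect.~\ref{sss:ft}. Let $\CX$ be their colimit in
$\PreStk$. It suffices to show that the fibers of
\begin{equation}\label{e:trunc}
\CX(S)\to\CX({}^{\leq n}S)
\end{equation}
are $n$-connected for all $S\in\Aff$ and $n\geq0$. Indeed, the target is $n$-truncated, so it is then the
$n$-th Postnikov truncation of $\CX(S)$. This gives both convergence and condition (ii). So $\CX$ is a
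formally smooth DG indscheme. In particular it is a stack, and therefore coincides with $\LLKE(\CX_{cl})$.

\medskip

Fix $S$, $n$ and $-1\leq j\leq n$. By a \emph{lifting problem} in a prestack $\CY$ we mean a commutative
square of spaces
$$
\begin{CD}
\mathbb{S}^j @>>> \CY(S)\\
@VVV @VVV\\
\mathbb{B}^{j+1} @>>> \CY({}^{\leq n}S),
\end{CD}
$$
where the left arrow is the inclusion of the boundary of a ball. A \emph{solution} is a diagonal filler.
We must solve every lifting problem in $\CX$.

\medskip

Lifting problems and their solutions can be pushed forward along maps of prestacks. A lifting problem in a
filtered colimit comes from one of the terms. For an affine space the analog of \eqref{e:trunc} is a Postnikov
truncation. So every lifting problem in an affine space, or in a completion of one, has a solution.

\sssec{Step 1: passing to an affine scheme}

A lifting problem in $\CX$ comes from one in some $X=X_\alpha$. The latter determines a map ${}^{cl}S\to X$,
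which factors through a classical affine scheme $Z$ of finite type. Embed $Z$ as a closed subscheme of an
affine space $V$, and extend ${}^{cl}S\to Z\to V$ to a map $v:S\to V$. Pairing our problem with the constant
problem at $v$ gives a lifting problem in $V\times X$.

\medskip

The map $Z\to V\times X$ is a locally closed embedding, and the new problem lies in $(V\times X)^\wedge_Z$.
By Lemma \ref{l:completion}, it comes from an infinitesimal neighborhood $T$ of $Z$. Thus the original problem
comes from a classical affine scheme $T$ of finite type over $\CX$.

\sssec{Step 2: passing to an affine space}

Embed $T$ as a closed subscheme of an affine space $V'$. Since $\CX_{cl}$ is formally smooth, the map
$T\to\CX$ extends successively to all the infinitesimal neighborhoods of $T$ in $V'$. By Lemma
\ref{l:completion}, it extends to a map $(V')^\wedge_T\to\CX$. Our lifting problem therefore comes from
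$(V')^\wedge_T$, where it has a solution. \qed

\end{document}
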